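\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\E{\mathbb{E}}
\def\bbP{\mathbb{P}}
\def\P{\mathbf{P}}
\def\EE{\mathbf{E}}
\def\N{\mathbb{N}}
\def\kk{\mathcal{K}}
\def\TT{\mathbb{T}}
\def\emp{\varnothing}
\def\eps{\varepsilon}
\def\bPi{\overline{\Pi}}
\def\la{\langle}
\def\ra{\rangle}
\def\tr{\operatorname{tr}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Scaling limits and fluctuations of mean-field random walks among random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the random walk among random conductances (RWRC) on a Poisson Weighted Infinite Tree whose conductances have intensity $\Pi$, an arbitrary infinite L\'evy measure of a subordinator. Collevecchio and Jung showed that the walk has weakly zero speed if $\Pi$ has infinite mean and, under an extra hypothesis, positive speed otherwise. We show that for every $\Pi$ the distance from the root after $n$ steps has exact order $1/\psi(1/n)$, where $\psi$ is the Laplace exponent of $\Pi$, and we identify its scaling limit whenever $\psi$ is regularly varying at $0$. In the ballistic regime we find a second phase transition: the central limit theorem holds if and only if $\int x^2\,\Pi(dx)$ and $\int_0^\infty e^{-2\psi(t)}dt$ are both finite. Beyond this threshold we obtain stable fluctuations under regular variation. All of these results hold in almost every environment. We also show that the empirical spectral distribution of the RWRC on the complete graph converges almost surely.
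\end{abstract}

\section{Introduction}

In \cite{CJ}, Collevecchio and Jung considered complete graphs with i.i.d.\ conductances whose sum at a vertex is asymptotically infinitely divisible, with an infinite L\'evy measure $\Pi$. The stable case goes back to Bordenave, Caputo and Chafa\"i \cite{BCC}. These graphs converge locally to a Poisson Weighted Infinite Tree, or PWIT (see \cite{AS}), and \cite{CJ} establishes a phase transition for the {\it random walk among random conductances} (RWRC) $(X_n)$ on this tree. Let $\tilde c$ be the largest conductance at the root. The walk has positive speed if $\E[\tilde c]<\infty$ and $\E[1/\tilde c]<\infty$, while $\liminf|X_n|/n=0$ if $\E[\tilde c]=\infty$. This does not say how far the walk travels in the second regime, or how it fluctuates in the first.

The closest other results are the following. For locally finite Galton--Watson trees with random conductances, Gantert, M\"uller, Popov and Vachkovskaia \cite{GMPV} gave a formula for the speed and showed that it is positive exactly when the mean conductance is finite. Carrasco, Lessa and Paquette \cite[Section 2]{CLP} proved a speed formula for reversible random trees. Applied to the reversible measure built in \cite{CJ}, their formula gives the value of the speed on the PWIT when $\E[\tilde c]<\infty$. Glatzel and Nagel \cite{GN} proved a central limit theorem on Galton--Watson trees for conductances bounded away from $0$ and $\infty$. On the PWIT the conductances are never bounded away from $0$.

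In this work we determine the order of $|X_n|$ for every $\Pi$. It is $n/\int(x\wedge n)\,\Pi(dx)$, with no regularity or moment assumption. If this scale is regularly varying with index $\alpha\in(0,1)$, the rescaled distance converges to an inverse $\alpha$-stable subordinator, and we also treat $\alpha=0$ and $\alpha=1$. The same time change governs heavy-tailed conductances on $\mathbb Z^d$ \cite{BC}. When the speed is positive, we give a necessary and sufficient condition on $\Pi$ for the central limit theorem, and we prove stable limit theorems beyond it. The condition reflects two kinds of traps. One is an edge of very large conductance. The other, familiar from \cite{BBHK}, is an ordinary edge all of whose neighboring edges are weak. For example, on the Gamma PWIT, where $\Pi(dx)=\theta x^{-1}e^{-x}dx$, the speed is always positive but the walk has diffusive fluctuations only when $\theta>1/2$.

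Our proofs describe the local times of the walk as a multitype branching process, an idea which goes back to Kesten, Kozlov and Spitzer \cite{KKS} and was used for recurrent walks on trees by A\"id\'ekon and de Raph\'elis \cite{AR}. On the PWIT the mean operators of this process turn out to be compact for every $\Pi$, and their occupation measures are explicit. This lets us estimate the Laplace transform of a regeneration time sharply without any ellipticity.

The model is recalled in Section \ref{sec:model}. The short Section \ref{sec:spectrum} concerns the spectrum and is independent of the rest. The main results are stated and proved in Section \ref{sec:speed}.

\section{The Model}\label{sec:model}

Throughout, $\Pi$ is a measure on $(0,\infty)$ of infinite total mass with $\int(1\wedge x)\,\Pi(dx)<\infty$. We put $\bPi(x):=\Pi((x,\infty))$ and
$$\psi(t):=\int(1-e^{-tx})\,\Pi(dx),\qquad m:=\int x\,\Pi(dx)\in(0,\infty],\qquad m_A:=\int_{(0,A]}x\,\Pi(dx).$$
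The condition $\E[\tilde c]<\infty$ is equivalent to $m<\infty$. The function $\psi$ increases to $\infty$, and by concavity
\begin{equation}\label{concave}
(1\wedge b)\,\psi(t)\le\psi(bt)\le(1\vee b)\,\psi(t),\qquad b,t>0.
\end{equation}
The letter $K$ denotes finite constants which may depend on $\Pi$ and change from line to line.

\medskip
\noindent{\bf Finitely many vertices.} The edges of the complete graph on $\{1,\dots,n\}$ carry i.i.d.\ positive conductances $c_n(i,j)=c_n(j,i)$, and $c_n(i,i)=0$. The transition matrix is $\kk_n(i,j):=c_n(i,j)/\sum_l c_n(i,l)$. The assumption of \cite{CJ} is that
\begin{equation}\label{row}
\sum_{j}c_n(1,j)\ \text{ converges in law to the distribution with Laplace transform }e^{-\psi}.
\end{equation}

\noindent{\bf Infinitely many vertices.} The PWIT $\TT$ has root $\emp$, and each vertex has infinitely many children. The conductances $c_e$ of the edges from a vertex to its children form a Poisson process of intensity $\Pi$, independently for different vertices. Their sum is a.s.\ finite. The walk $\mathbf X=(X_n)_{n\ge0}$ starts at $\emp$ and picks an adjacent edge with probability proportional to its conductance. We write $\P$ for the law of the environment $\omega$, $\P_\omega$ and $\EE_\omega$ for the quenched law and expectation, and $\bbP$ and $\E$ for the annealed ones. A vertex $v$ has generation $|v|$ and parent $v^{-1}$, and $\TT_v$ is the subtree formed by $v$ and its descendants.

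\subsection{The effective conductance}

Let $C$ be the effective conductance from $\emp$ to infinity (see \cite[Chapter 2]{LP}), let $C'$ be an independent copy, and put $\eta:=C+C'$. For a function $G$ of $(x,C,C')$ we write $\la G\ra:=\int\E[G]\,\Pi(dx)$, and we abbreviate
$$p:=\frac{x}{x+C},\qquad p':=\frac{x}{x+C'},\qquad h:=\frac{xC}{x+C}=Cp=x(1-p).$$
Let $x_i$ be the conductances at the root and $C_i$ the effective conductances of the corresponding subtrees. The series and parallel laws give
\begin{equation}\label{rde}
C=\sum_i\frac{x_iC_i}{x_i+C_i},\qquad\text{so that}\qquad \phi(t):=\E[e^{-tC}]=e^{-\Psi(t)},\quad\Psi(t):=\la1-e^{-th}\ra .
\end{equation}
We set
$$g:=-\phi'=\Psi'\phi,\qquad\kappa:=\int_0^\infty\frac{\phi'(t)^2}{\phi(t)}\,dt .$$

\begin{lem}\label{lem:C}
We have $C>0$ a.s., $0<\kappa\le\E[C]<\infty$ and $\la p\ra<\infty$. Moreover $0\le\psi-\Psi\le\la p\ra$, and $\psi(t)-\Psi(t)\to0$ as $t\to\infty$.
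\end{lem}

\begin{proof}
If $\bPi(\eps)>1$, the edges of conductance above $\eps$ form a supercritical Galton--Watson tree at the root, and this tree is transient when it is infinite \cite[Chapters 3 and 5]{LP}. Thus $\P(C>0)>0$. Since \eqref{rde} has infinitely many terms, $C>0$ a.s. In particular $g$ is a probability density.

Choose $A$ with $\bPi(A)<1$. By \eqref{rde}, $C\le\sum_{x_i\le A}x_i+\sum_{x_i>A}C_i$. Iterating this over the subcritical cluster of edges above $A$ gives $\E[C]\le m_A/(1-\bPi(A))$. Since $\Psi'\le\Psi'(0)=\E[C]$, we have $\kappa=\int g\Psi'\le\E[C]$.

Choose $\delta>0$ with $\P(C\ge\delta)>0$. If $x\le1$ and $C\ge\delta$, then $h\ge x\delta/(1+\delta)$. Hence $\psi\le K(1+\Psi)$. As $\int g\Psi=1$, we get $\la p\ra=\int g\psi<\infty$. Finally, by convexity,
$$0\le e^{-th}-e^{-tx}=e^{-tx}(e^{txp}-1)\le p,$$
and the claims about $\psi-\Psi$ follow by integration and dominated convergence.
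\end{proof}

\section{The limiting spectrum}\label{sec:spectrum}

Let $\mu_{\kk_n}$ be the empirical spectral distribution of $\kk_n$. By \cite[Theorem 3.1]{CJ}, under \eqref{row} it converges weakly, in probability, to a deterministic measure $\mu_{\kk_\infty}$ on $[-1,1]$. In the stable case \cite[Theorem 1.4]{BCC} gives almost sure convergence. This holds in general, however the matrices are coupled for different $n$.

\begin{thm}[Almost sure convergence of the spectrum]\label{thm:spec}
There is an absolute constant $K_0$ such that, for all $n\ge8$, all $r\in\N$ and any law of the conductances,
$$\E\Big[\Big(\int x^r\,d\mu_{\kk_n}-\E\int x^r\,d\mu_{\kk_n}\Big)^4\Big]\le\frac{K_0\,r^4}{n^2}.$$
Consequently, under \eqref{row}, $\mu_{\kk_n}\Longrightarrow\mu_{\kk_\infty}$ almost surely.
\end{thm}

\begin{proof}
Write $\kk=\kk_n$. Let $\kk^{(i)}$ be the transition matrix of the network with vertex $i$ deleted, padded with zeros, and put $W_i:=\sum_j\kk(j,i)$. The absolute values of the entries of $\kk-\kk^{(i)}$ sum to $1$ in row $i$ and to $2\kk(j,i)$ in row $j\ne i$. Products of substochastic matrices have entries in $[0,1]$, so telescoping gives
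$$|\tr\kk^r-\tr(\kk^{(i)})^r|\le r(1+2W_i).$$
Let $I$ be a set of $k\le4$ vertices not containing $i$. For $j\in I$ we have $\kk(j,i)\le c_n(j,i)/\sum_{l\notin I}c_n(j,l)$. These upper bounds are independent, and each has mean $1/(n-k)$. Expanding $W_i^4$ and using $\kk(j,i)\le1$, we find $\E[W_i^4]\le15\cdot2^4$.

Now reveal the conductances inside $\{1,\dots,i\}$ at step $i$. Since $\kk^{(i)}$ is independent of the edges at $i$, the $i$th increment of the Doob martingale of $\tr\kk^r$ has $L^4$ norm at most $2r\|1+2W_i\|_4$. Burkholder's inequality gives the stated bound. The expected moments of $\mu_{\kk_n}$ converge by \cite[Theorem 3.1]{CJ}, so by Borel--Cantelli all moments converge a.s.
\end{proof}

\section{Speed and fluctuations of the RWRC}\label{sec:speed}

We say that a convergence in law is {\it quenched} if it holds under $\P_\omega$ for $\P$-a.e.\ $\omega$. It then also holds under $\bbP$. Processes converge in the topology of locally uniform convergence.

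\begin{thm}[Speed and order of growth for every $\Pi$]\label{thm:order}
For $\P$-a.e.\ $\omega$,
$$\P_\omega\Big(\lim_{n\to\infty}\frac{|X_n|}{n}=s\Big)=1,\qquad\text{where }s:=\frac{\kappa}{m},$$
so that $s=0$ exactly when $m=\infty$. Moreover, for $\P$-a.e.\ $\omega$,
$$\lim_{A\to\infty}\ \liminf_{n\to\infty}\ \P_\omega\big(A^{-1}\le\psi(1/n)\,|X_n|\le A\big)=1 .$$
\end{thm}

For $\alpha\in(0,1]$, let $V_\alpha$ be the subordinator with $\E[e^{-\lambda V_\alpha(y)}]=e^{-y\lambda^\alpha}$, and let $Z_\alpha(t):=\inf\{y:V_\alpha(y)>t\}$. In particular $Z_1(t)=t$.

\begin{thm}[Scaling limit]\label{thm:scaling}
Suppose that $\psi$ is regularly varying at $0$ with index $\alpha\in[0,1]$, and put
$$d_\alpha:=\frac{\kappa}{\Gamma(1+\alpha)\,\E[(\eta/2)^{1-\alpha}]} .$$
If $\alpha>0$, then $(\psi(1/n)|X_{\floor{nt}}|)_{t\ge0}\Longrightarrow d_\alpha Z_\alpha$. If $\alpha=0$, then $\psi(1/n)|X_n|$ converges in law to an exponential variable of mean $d_0$. Both convergences are quenched.
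\end{thm}

\begin{thm}[Criterion for the central limit theorem]\label{thm:clt}
Assume $m<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\int x^2\,\Pi(dx)<\infty$ and $\int_0^\infty e^{-2\psi(t)}\,dt<\infty$.
\item[(ii)] The processes $\big((|X_{\floor{nt}}|-snt)/\sqrt n\big)_{t\ge0}$ converge in law, quenched, to a Brownian motion with a deterministic positive variance.
\item[(iii)] The sequence $(|X_n|-sn)/\sqrt n$ is tight under $\bbP$.
\end{enumerate}
\end{thm}

For the last theorem, and for the proofs, define
$$\Phi(\lambda):=\Big\la\frac{\lambda x\eta}{\eta+2\lambda x}\Big\ra,\qquad\Theta(\lambda):=m\lambda-\Phi(\lambda)=\Big\la\frac{2\lambda^2x^2}{\eta+2\lambda x}\Big\ra .$$

\begin{thm}[Anomalous fluctuations]\label{thm:stable}
Assume that $m<\infty$, that condition (i) fails, and that $\Theta$ is regularly varying at $0$ with index $\alpha\in(1,2]$. Define $b_n$ by $n\Theta(1/b_n)=m$. Then we have the quenched convergence
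$$\frac{|X_n|-sn}{b_n}\Longrightarrow-sY_\alpha,$$
where $Y_\alpha$ is the centered stable variable with $\E[e^{-\lambda Y_\alpha}]=e^{\lambda^\alpha}$ for $\lambda\ge0$.
\end{thm}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Theorem \ref{thm:order} contains Theorems 4.1 and 4.3 of \cite{CJ}, without the hypothesis $\E[1/\tilde c]<\infty$ and with a limit in place of the $\liminf$. We will see that $\kappa=\la xCC'/(xC+xC'+CC')\ra$. Thus for $m<\infty$ the value of $s$ is the one given by the formulas of \cite{GMPV,CLP}, and we do not claim it as new. We do not revisit the $L^q$ convergence of hitting times in \cite[Theorem 4.2]{CJ}.

\item If $\bPi$ is regularly varying at $\infty$ with index $-\alpha$, where $0\le\alpha<1$, then $\psi(1/n)\sim\Gamma(1-\alpha)\bPi(n)$ and Theorem \ref{thm:scaling} applies. On the $\alpha$-stable PWIT of \cite{BCC,CJ}, $|X_n|/n^\alpha$ therefore has a Mittag-Leffler limit. The tempered stable PWITs of \cite{CJ} satisfy condition (i).

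\item Suppose that $\bPi$ is regularly varying at $\infty$ with index $-\alpha$, where $1<\alpha<2$, and that $\int e^{-2\psi}<\infty$. By Lemma \ref{lem:C}, $\E[1/\eta]=\int\phi^2<\infty$. We have $\Theta(\lambda)=\E[(\eta/2)G(2\lambda/\eta)]$ with $G(u):=\int\frac{(ux)^2}{1+ux}\Pi(dx)$, and $G(bu)\le(b\vee b^2)G(u)$. Karamata's theorem and dominated convergence give
$$\Theta(\lambda)\sim\Gamma(1+\alpha)\,|\Gamma(1-\alpha)|\,\E[(\eta/2)^{1-\alpha}]\,\bPi(1/\lambda),$$
so the fluctuations are $\alpha$-stable.

\item Let $\Pi(dx)=\theta x^{-1}e^{-x}dx$, so that $e^{-\psi(t)}=(1+t)^{-\theta}$. Here $\E[1/\tilde c]<\infty$ only if $\theta>1$, while (i) holds exactly when $\theta>1/2$. In the identity
$$\Theta(\lambda)=\int2\lambda^2x^2\int_0^\infty e^{-2\lambda xt}\phi(t)^2\,dt\,\Pi(dx)$$
we have $\phi(t)\sim t^{-\theta}$ by Lemma \ref{lem:C}. For $\theta=1/2$ this gives a Gaussian limit with $b_n\sim\sqrt{n\log n}$. For $\theta<1/2$ it gives a $(1+2\theta)$-stable limit with $b_n^{1+2\theta}\sim4^\theta\,\Gamma(1-2\theta)\Gamma(1+2\theta)\,n$.
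\end{enumerate}

\subsection{The branching process of local times}

We build the walk from clocks, as in Rubin's construction \cite{Dav}. Each directed edge $(v,w)$ carries an independent Poisson process on $(0,\infty)$, its {\it clock}, whose rate is the conductance of the edge. While the walker is at $v$, its local time at $v$ grows at unit rate, and it jumps to $w$ when this local time reaches a point of the clock of $(v,w)$. The sequence of visited vertices is $\mathbf X$. Let $\ell_v$ be the total local time at $v$, and let $N_e$ be the total number of crossings of the edge $e$, in either direction. By Lemma \ref{lem:C} the walk is transient. It therefore escapes along a unique infinite path from $\emp$, the {\it ray}, which consists of the edges with $N_e$ odd.

The clocks inside $\TT_v$ also define a walk on $\TT_v$ started at $v$, which we call the {\it $v$-walk}. The successive visits of $\mathbf X$ to $\TT_v$ follow the $v$-walk. Let $L_v$ be the total local time of the $v$-walk at $v$. Given $\omega$, it is exponential with rate equal to the effective conductance of $\TT_v$. Hence $\bbP(L_v>t)=\phi(t)$, and $L_v$ has density $g$.

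Put $q_j(y):=e^{-y}y^j/j!$. Since $\int_0^\infty e^{-Cu}q_j(xu)\,du=p^j/(x+C)$, we have
\begin{equation}\label{ints}
\begin{gathered}
\int xq_j(xu)\phi(u)\,du=\E[p^{j+1}],\qquad\int q_j(xu)g(u)\,du=\E[(1-p)p^j],\\
\int q_j(xu)\phi''(u)\,du=\E[C(1-p)p^j].
\end{gathered}
\end{equation}
We will also use the identity
\begin{equation}\label{thin}
q_j(xt)\,p^j=e^{-ht}q_j(xpt).
\end{equation}

The {\it type} of a visited vertex is its local time, together with whether or not it lies on the ray. In the next statement $x$ is the conductance of the edge to a child, $N$ is the number of crossings of that edge, and $u$ is the local time of the child.

\begin{prop}[Branching structure]\label{prop:br}
Under $\bbP$ the visited vertices form a multitype branching process, and $\ell_\emp$ has density $g$. A visited vertex with local time $t$ has the following independent families of children.
\begin{enumerate}
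\item[(a)] Its visited children off the ray form a Poisson process with intensity
$$xq_j(xt)\,q_{j-1}(xu)\,\phi(u)\,\Pi(dx)\,du,\qquad N=2j,\quad j\ge1 .$$
\item[(b)] If it lies on the ray, it has one child on the ray, with law
$$xq_j(xt)\,q_j(xu)\,\frac{g(u)}{\Psi'(t)}\,\Pi(dx)\,du,\qquad N=2j+1,\quad j\ge0 .$$
\item[(c)] Its unvisited children form a Poisson process with intensity $e^{-xt}\,\Pi(dx)$, and they carry independent PWITs.
\end{enumerate}
\end{prop}

\begin{proof}
Call the environment, together with all local times and crossing numbers, the {\it record} of a walk. Let $\mathcal R^1_t$ be the law of the record given $L_\emp=t$. Let $\mathcal R^0_t$ be the law, given $L_\emp>t$, of the record of the walk stopped when its local time at $\emp$ reaches $t$.

Mark each child $v$ of $\emp$ with its conductance $x$, the two clocks of its edge, and $\TT_v$ with its clocks. The marked children form a Poisson process. If the upward clock has $j$ points before $L_v$, then the first $j$ entrances into $\TT_v$ are followed by a return to $\emp$, and the next one is final. Let $E_v$ be the $(j+1)$st point of the downward clock. Then $L_\emp=\min_vE_v$, and the ray passes through the minimizer.

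The intensity of children with a given $j$, with $L_v\in du$ and with $E_v\in dt$ is
$$\Pi(dx)\;g(u)q_j(xu)\,du\;xq_j(xt)\,dt,$$
and given these data the record of the $v$-walk has law $\mathcal R^1_u$. By \eqref{ints} and \eqref{thin}, the marginal intensity of $E_v$ is $\la he^{-ht}\ra\,dt=\Psi'(t)\,dt$.

Now fix $t$, and consider a child whose downward clock has exactly $j$ points in $[0,t]$. It has $E_v>t$ if and only if either $j=0$, or the $j$th point $u$ of the upward clock satisfies $u<L_v$. These two cases have the intensities in (c) and (a). In the second case, when the local time at $\emp$ reaches $t$ the record in $\TT_v$ is that of the $v$-walk stopped at local time $u$, so it has law $\mathcal R^0_u$.

Conditioning on $L_\emp>t$ restricts the Poisson process to $\{E_v>t\}$. Conditioning on $L_\emp=t$ does the same and adds one independent point with $E_v=t$, whose law is (b). This describes the first generation under $\mathcal R_t^0$ and $\mathcal R^1_t$. Given the first generation, the records in the subtrees of the visited children are independent, with laws $\mathcal R^0_u$ or $\mathcal R^1_u$. The proposition follows by iteration.
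\end{proof}

\subsection{Regeneration}

As observed in \cite{CJ}, an edge crossed only once does not separate the walk into independent pieces, because both pieces depend on its conductance. We remove this dependence by splitting, in the manner of Nummelin \cite{Num}. Give each edge an independent uniform variable $\xi_e\in[0,1]$, regarded as part of the randomness of the walk. We call $e=\{v^{-1},v\}$ a {\it cut} if
\begin{equation}\label{cut}
c_e\le1,\qquad N_e=1,\qquad\xi_e\le\exp\big(-(1-c_e)(\ell_{v^{-1}}+\ell_v)\big).
\end{equation}
Consider a ray vertex with local time $t$. By Proposition \ref{prop:br}(b), the probability that the next ray edge is a cut, has conductance in $dx\subset(0,1]$, and leads to a local time in $du$ is
\begin{equation}\label{split}
\frac{e^{-t}}{\Psi'(t)}\;x\,\Pi(dx)\;e^{-u}g(u)\,du .
\end{equation}
So below a cut the branching process starts afresh, from a local time with law $\beta(du)\propto e^{-u}g(u)\,du$.

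Let $Q(t,du)$ be the transition kernel of the local times along the ray, obtained from (b) by summing over $j$ and integrating over $x$. Let $Q_0\le Q$ be the part of $Q$ in which the edge is not a cut. Let $M(t,du)$ be the mean kernel obtained in the same way from (a). Define
$$\pi(dt):=\Psi'(t)^2\phi(t)\,dt,\qquad\mu(dt):=\phi''(t)\,dt,\qquad\gamma:=m_1\Big(\int_0^\infty e^{-t}g(t)\,dt\Big)^2>0 .$$
The measures $\pi\le\mu$ have total masses $\kappa$ and $\E[C]$. The measure $\pi(dt)Q(t,du)$ is symmetric, so $\pi Q=\pi$. By \eqref{ints} and \eqref{thin}, the density of $\mu M$ is
$$\phi(u)\sum_{j\ge1}\big\la C(1-p)p^j\,xq_{j-1}(xu)\big\ra=\phi(u)\la h^2e^{-hu}\ra=-\phi(u)\Psi''(u).$$
Since $\phi''=(\Psi'^2-\Psi'')\phi$, these facts and \eqref{split} give
\begin{equation}\label{inv}
\pi Q_0=\pi-\gamma\beta,\qquad\mu M=\mu-\pi .
\end{equation}

\begin{lem}\label{lem:gap}
The operators $Q_0$ on $L^2(\pi)$ and $M$ on $L^2(\mu)$ are compact and have spectral radius less than $1$.
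\end{lem}

\begin{proof}
For $H\in\N$, let $Q^{[H]}$ and $M^{[H]}$ be the parts of $Q$ and $M$ with $x\in[1/H,H]$ and $j\le H$. Put
$$\eps_H:=\big\la p\,\mathbf 1_{x\notin[1/H,H]}+p^{H+1}\big\ra,$$
which tends to $0$ because $\la p\ra<\infty$. By \eqref{ints}, the kernel $M-M^{[H]}$ has total mass at most $\eps_H$ at every $t$. Since $\mu M\le\mu$, Cauchy--Schwarz shows that its norm on $L^2(\mu)$ is at most $\sqrt{\eps_H}$. The kernel $Q-Q^{[H]}$ is symmetric with respect to $\pi$, and by \eqref{ints} it maps the function $1/\Psi'$ to at most $\eps_H/\Psi'$. By Schur's test its norm on $L^2(\pi)$ is at most $\eps_H$.

The truncated operators are Hilbert--Schmidt. Indeed, the density of $Q^{[H]}(t,\cdot)$ with respect to $\pi$ is at most $K_He^{-(t+u)/(2H)}/(\Psi'(t)\Psi'(u))$, which lies in $L^2(\pi\otimes\pi)$. The density of $M^{[H]}(t,\cdot)$ with respect to $\mu$ is at most $K_He^{-u/(2H)}/\Psi'(u)^2$. This is bounded, since $\Psi'(u)\ge e^{-\delta u}\la h\mathbf 1_{x\le\delta}\ra$ for every $\delta>0$. Hence $Q$ and $M$ are compact. So is $Q_0$, which differs from $Q$ by a bounded operator of rank one.

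By the Krein--Rutman theorem, a compact positivity-preserving operator on $L^2$ with spectral radius $r>0$ has a nonzero eigenfunction $f\ge0$ with eigenvalue $r$. By \eqref{inv} we then have $r\pi(f)=\pi(f)-\gamma\beta(f)$ in the case of $Q_0$, and $r\mu(f)=\mu(f)-\pi(f)$ in the case of $M$. All three measures are finite and have positive densities, so $r<1$.
\end{proof}

In particular $Q_0^n1\downarrow0$ almost everywhere, so there are a.s.\ infinitely many cuts. They divide the visited tree into finite {\it blocks} $B_0\ni\emp,B_1,B_2,\dots$. We count each cut as an edge of the block above it. By \eqref{split}, the blocks $B_1,B_2,\dots$ are i.i.d.\ under $\bbP$. Let $\sigma_i$ be the number of ray edges of $B_i$, let $R_i$ be its total number of edges, and let $\tau_i:=\sum_{e\in B_i}N_e$. Thus $1\le\sigma_i\le R_i\le\tau_i$. We drop the index when $i=1$.

By Lemma \ref{lem:gap} and \eqref{inv}, the mean measure of the local times of the ray vertices of $B_1$ is $\sum_{n\ge0}\beta Q_0^n=\pi/\gamma$. That of all vertices of $B_1$ is $\sum_{n\ge0}\pi M^n/\gamma=\mu/\gamma$. In particular
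\begin{equation}\label{means}
\E[\sigma]=\kappa/\gamma,\qquad\E[R]=\E[C]/\gamma .
\end{equation}
Define the finite measure $\nu$ on $\N$ by $\nu(k):=\gamma\,\E[\#\{e\in B_1:N_e=k\}]$. Integrating (b) against $\pi$ and (a) against $\mu$, and using \eqref{ints}, we obtain
\begin{equation}\label{nu}
\nu(2j+1)=\la Cp(1-p')(pp')^j\ra,\qquad\nu(2j+2)=\la C(1-p)(pp')^{j+1}\ra,\qquad j\ge0 .
\end{equation}
The odd terms sum to $\gamma\E[\sigma]=\kappa$, which proves the formula for $\kappa$ in Remark 1.

We next bound sums over pairs of edges. Let $f:\N\to[0,1]$. For a vertex with local time $t$, let $F_0(t)$ be the expected sum of $f(N)$ over the children in (a), and let $F_1(t)$ be the expectation of $f(N)$ for the child in (b). Put $\|F\|^2:=\mu(F_0^2)+\pi(F_1^2)$.

\begin{lem}\label{lem:pair}
There is a constant $K$, not depending on $f$, such that
$$\E\Big[\sum_{e\ne e'\in B_1}f(N_e)f(N_{e'})\Big]\le K\big(\nu(f^2)^{1/2}\|F\|+\|F\|^2\big).$$
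In particular $\E[R^2]<\infty$.
\end{lem}

\begin{proof}
For $v\in B_1$, let $U(v)$ be the conditional expectation, given the type of $v$, of the sum of $f(N_e)$ over the edges of $B_1$ below $v$. As a function of $\ell_v$, it equals $U_0:=\sum_nM^nF_0$ if $v$ is off the ray, and $U_1:=\sum_nQ_0^n(F_1+U_0)$ if $v$ is on the ray. By Lemma \ref{lem:gap} and $\pi\le\mu$,
$$\gamma\,\E\Big[\sum_{v\in B_1}U(v)^2\Big]\le\mu(U_0^2)+\pi(U_1^2)\le K\|F\|^2 .$$
The pairs in which $e'$ lies below $e$ contribute $\E[\sum f(N_e)U(v)]$, where the sum is over the edges $e=\{v^{-1},v\}$ of $B_1$ other than the cut. By Cauchy--Schwarz this is at most $K\nu(f^2)^{1/2}\|F\|$. The pairs with $e$ below $e'$ contribute the same.

In any other pair, $e$ and $e'$ lie in two different branches below a unique vertex $v$. Given the type of $v$, its branches form a Poisson process plus at most one independent point. Their second factorial moment measure is therefore at most the product of the mean measure with itself. So these pairs contribute at most $\E[\sum_vU(v)^2]$.

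For the last claim take $f\equiv1$, for which $F_0\le\la p\ra$ and $F_1=1$.
\end{proof}

\subsection{The duration of a block}

The next proposition is the main estimate. It expresses the fact that a long regeneration time is spent on a single edge.

\begin{prop}[Single edges are the traps]\label{prop:key}
We have $\E[\tau]=m/\gamma\in(0,\infty]$ and, as $\lambda\downarrow0$,
\begin{equation}\label{first}
\gamma\,\E[1-e^{-\lambda\tau}]\sim\Phi(\lambda).
\end{equation}
If $m<\infty$, then also
\begin{equation}\label{second}
\gamma\,\E[e^{-\lambda\tau}-1+\lambda\tau]=(1+o(1))\,\Theta(\lambda)+O(\lambda^2).
\end{equation}
\end{prop}

\begin{proof}
Let $\lambda\le1$, $z:=e^{-\lambda}$ and $f(k):=1-z^k$. Put $W:=\Phi(\lambda)\wedge\Theta(\lambda)$, where $\Theta=\infty$ if $m=\infty$. Note that $\Phi(\lambda)\ge\lambda\Phi(1)$ and $\Theta(\lambda)\ge\lambda^2\Theta(1)$.

\smallskip
\noindent{\it Step 1: single edges.} By \eqref{nu}, $\nu([2j+1,\infty))=\la Cp(pp')^j\ra$ and $\nu([2j+2,\infty))=\la C(pp')^{j+1}\ra$. Summing by parts, and then symmetrizing in $C$ and $C'$, we get
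$$\nu(f)=(1-z)\Big\la\frac{Cp(1+zp')}{1-z^2pp'}\Big\ra=(1-z)\Big\la x\,\frac{\frac{1+z}{2}\eta+w}{(1-z^2)x+\eta+w}\Big\ra,\qquad w:=\frac{CC'}{x}.$$
Replacing $1-z$, $\frac{1+z}2$ and $1-z^2$ by $\lambda$, $1$ and $2\lambda$ changes this by a factor $1+O(\lambda)$. Moreover
$$1\le\frac{\eta+w}{2\lambda x+\eta+w}\cdot\frac{2\lambda x+\eta}{\eta}\le1+\frac{2\lambda CC'}{\eta^2}\le1+\frac\lambda2 .$$
Hence
\begin{equation}\label{nuf}
\nu(f)=(1+O(\lambda))\,\Phi(\lambda).
\end{equation}
Dividing by $\lambda$ and using monotone convergence gives $\gamma\E[\tau]=\sum_kk\nu(k)=m$.

Next, $\nu(f^2)\le\nu(f)\le K\Phi(\lambda)$. If $m<\infty$, the inequality $(1-e^{-y})^2\le2(e^{-y}-1+y)$ also gives $\nu(f^2)\le2(m\lambda-\nu(f))\le K\Theta(\lambda)$. So in all cases
\begin{equation}\label{nuf2}
\nu(f^2)\le KW .
\end{equation}

\noindent{\it Step 2: for every $\eps>0$ there is $K_\eps$ such that $\|F\|^2\le K_\eps\lambda^2+\eps W$.} By \eqref{ints} and \eqref{thin},
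$$F_0(t)=\Big\la e^{-ht}\sum_{j\ge1}f(2j)q_j(xpt)\Big\ra,\qquad\Psi'(t)F_1(t)=\Big\la he^{-ht}\sum_{j\ge0}f(2j+1)q_j(xpt)\Big\ra .$$
By Jensen's inequality $\sum_jf(2j)q_j(y)\le2(1-e^{-\lambda y})$, and $f(2j+1)\le\lambda+f(2j)$. When $x\le C$ we use $xp\le h$. When $x>C$ we use $xp\le x$ and $C/2\le h\le C$. Since $t\Psi'(t)\le\Psi(t)$ and $ye^{-y}\le e^{-y/2}$, this yields
\begin{align*}
F_0(t)&\le2\lambda\Psi(t)+2\phi(t/2)\psi(\lambda t),\\
\Psi'(t)F_1(t)&\le3\lambda\Psi'(t/2)+2g(t/2)\psi(\lambda t).
\end{align*}
The first terms contribute at most $K\lambda^2$ to $\|F\|^2$, because
$$\int\phi''\Psi^2=2\int g\Psi\Psi'\le2\E[C],\qquad\int\phi(t)\Psi'(t/2)^2\,dt\le2\kappa .$$
In the contribution of the second terms we replace $t$ by $2t$, and use \eqref{concave} and the fact that $\phi$ and $\phi''$ decrease. Since $(\phi^2)''=2\phi\phi''+2g^2$, we obtain
\begin{equation}\label{Fnorm}
\|F\|^2\le K\lambda^2+K\int_0^\infty(\phi^2)''(t)\;\phi(t)\psi(\lambda t)^2\,dt .
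\end{equation}

Let $\chi(u):=\int(1-e^{-ux})^2\,\Pi(dx)$. By concavity $\chi(u)\ge(1\wedge u)^2\chi(1)$. By Cauchy--Schwarz, for every $A>0$,
\begin{equation}\label{cs}
\psi(u)^2\le2m_A^2u^2+2\bPi(A)\chi(u).
\end{equation}
It follows that $\psi(\lambda t)^2\le K(1+\psi(t)^2)\chi(\lambda t)$ for all $t$: use \eqref{cs} with $A=1$ if $\lambda t\le1$, and $\psi(\lambda t)\le\psi(t)$ otherwise. By Lemma \ref{lem:C}, $\phi(t)(1+\psi(t)^2)\to0$ as $t\to\infty$. So, given $\eps$, there is $t_0$ such that $\phi(t)\psi(\lambda t)^2\le\eps\chi(\lambda t)$ for all $t\ge t_0$ and $\lambda\le1$. For $t<t_0$ we apply \eqref{cs} with $2\bPi(A)\le\eps$. Altogether,
$$\phi(t)\psi(\lambda t)^2\le K_\eps\lambda^2+\eps\chi(\lambda t)\qquad\text{for all }t>0 .$$
Finally, $(\phi^2)''(t)=\E[\eta^2e^{-\eta t}]$ has finite integral $\E[\eta]$, and
$$\int_0^\infty(\phi^2)''(t)\chi(\lambda t)\,dt=\Big\la\frac{2\lambda^2x^2\eta}{(\eta+\lambda x)(\eta+2\lambda x)}\Big\ra\le2W .$$
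Substituting in \eqref{Fnorm} and renaming $\eps$ completes Step 2.

\smallskip
\noindent{\it Step 3: conclusion.} Since $e^{-\lambda\tau}=\prod_{e\in B_1}(1-f(N_e))$, Bonferroni's inequalities give
$$0\le\sum_{e\in B_1}f(N_e)-(1-e^{-\lambda\tau})\le\sum_{e\ne e'\in B_1}f(N_e)f(N_{e'}).$$
By Lemma \ref{lem:pair} and \eqref{nuf2}, for every $\delta>0$ the right side has mean at most $\delta W+K_\delta\|F\|^2$. By Step 2 we conclude that, for every $\eps>0$,
$$0\le\nu(f)-\gamma\,\E[1-e^{-\lambda\tau}]\le\eps W+K_\eps\lambda^2 .$$
Together with \eqref{nuf}, this gives \eqref{first} on using $W\le\Phi(\lambda)$. It gives \eqref{second} on using $W\le\Theta(\lambda)$ and $\Phi(\lambda)\le m\lambda$.
\end{proof}

\subsection{From annealed to quenched}

Put $\zeta_i:=(\sigma_i,R_i,\tau_i)$. Following Bolthausen and Sznitman \cite{BS}, we control quenched expectations by running two walks in the same environment.

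\begin{lem}\label{lem:var}
There is $\varrho<1$ such that, for every $i\ge1$ and every measurable $G$ with $|G|\le1$,
$$\operatorname{Var}_{\P}\big(\EE_\omega[G(\zeta_i,\zeta_{i+1},\dots)]\big)\le4\varrho^{\,i-1}.$$
\end{lem}

\begin{proof}
Let $\mathbf X$ and $\mathbf X'$ be independent given $\omega$, each with its own clocks and variables $\xi_e$. Let $e_i$ be the $i$th cut of $\mathbf X$, which leads into $B_i$, and let $e_i'$ be that of $\mathbf X'$. Let $D$ be the event that $\mathbf X'$ never crosses $e_i$ and $\mathbf X$ never crosses $e'_i$. On $D$ the subtrees below $e_i$ and $e_i'$ are disjoint.

We claim that, given $D$, the sequences $(\zeta_k)_{k\ge i}$ and $(\zeta'_k)_{k\ge i}$ are independent and have their unconditional law. Fix edges $e=\{v^{-1},v\}$ and $e'=\{v'^{-1},v'\}$ with $\TT_v\cap\TT_{v'}=\emptyset$. Let $A$ be the event that
\begin{itemize}
\item $c_e\le1$, and $\mathbf X$ crosses $e$ without having crossed $e'$ before;
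\item exactly $i-1$ edges on the path from $\emp$ to $v^{-1}$ satisfy \eqref{cut} for the walk $\mathbf X$ stopped at its first crossing of $e$;
\item the same two statements hold with $(\mathbf X,e)$ and $(\mathbf X',e')$ interchanged.
\end{itemize}
Then $D\cap\{e_i=e,\,e'_i=e'\}$ is the event that $A$ occurs, $e$ is a cut of $\mathbf X$, and $e'$ is a cut of $\mathbf X'$.

The event $A$ does not involve the conductances, clocks or uniform variables inside $\TT_v$ and $\TT_{v'}$. On $A$, the edge $e$ is a cut of $\mathbf X$ if and only if its upward clock has no point before $L_v$ and $\xi_e\le e^{-(1-c_e)(t+L_v)}$, where $t$ is the local time at $v^{-1}$ at the first crossing. Given everything except this clock and $\xi_e$, this has probability
$$e^{-c_eL_v}\,e^{-(1-c_e)(t+L_v)}=e^{-(1-c_e)t}\,e^{-L_v}.$$
The same holds for $e'$ and $\mathbf X'$. Therefore, given $D\cap\{e_i=e,\,e_i'=e'\}$, the $v$-walk of $\mathbf X$ and the $v'$-walk of $\mathbf X'$ are independent, and each has the law $\bbP$ tilted by $e^{-L_\emp}$. This is the law of the branching process started from $\beta$, which proves the claim. Consequently the variance is at most $2\bbP(D^c)\le4\bbP(\mathbf X'\text{ crosses }e_i)$.

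Let $w_k\in B_k$ be the upper endpoint of $e_{k+1}$. Let $\Gamma_k>0$ be the effective conductance from $w_k$ to infinity through those children of $w_k$ that $\mathbf X$ does not visit. By Proposition \ref{prop:br}(c), the variables $(\Gamma_k)_{k\ge1}$ are i.i.d. Condition on $\omega$, on $\mathbf X$ and on its cuts. Since $c_{e_{k+1}}\le1$, a walk started at $w_k$ ever crosses $e_{k+1}$ with probability at most $1/(1+\Gamma_k)$. The strong Markov property of $\mathbf X'$ now gives $\bbP(\mathbf X'\text{ crosses }e_i)\le\varrho^{\,i-1}$, with $\varrho:=\E[1/(1+\Gamma_1)]<1$.
\end{proof}

By Chebyshev's inequality and Borel--Cantelli, if $\sum_n\varrho^{\,i_n}<\infty$ and $|G_n|\le1$, then
\begin{equation}\label{transfer}
\EE_\omega[G_n(\zeta_{i_n},\zeta_{i_n+1},\dots)]-\E[G_n(\zeta_{i_n},\zeta_{i_n+1},\dots)]\longrightarrow0\qquad\P\text{-a.s.}
\end{equation}
Weak convergence on a Polish space is determined by countably many bounded test functions. So any annealed convergence in law of functions of $(\zeta_k)_{k\ge i_n}$ is also quenched.

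\subsection{Proof of Theorems \ref{thm:order} and \ref{thm:scaling}}

Let $S_k:=\tau_0+\dots+\tau_k$, and let $J_n:=\min\{k:S_k>n\}$ be the index of the block containing $X_n$. Then $J_n\le n$ and
\begin{equation}\label{inverse}
\{J_n>k\}=\{S_k\le n\},\qquad0\le|X_n|-\sum_{i<J_n}\sigma_i\le R_{J_n}.
\end{equation}
By \eqref{means}, Proposition \ref{prop:key} and the strong law of large numbers, $\bbP$-a.s.
\begin{equation}\label{lln}
|X_n|/J_n\to\kappa/\gamma,\qquad n/J_n\to m/\gamma\in(0,\infty].
\end{equation}
Hence $|X_n|/n\to\kappa/m$.

Let $\mathcal E$ be a standard exponential variable independent of $\eta$. Since $\E[1-e^{-y\mathcal E}]=y/(1+y)$,
\begin{equation}\label{Phipsi}
\Phi(\lambda)=\E\big[(\eta/2)\,\psi(2\lambda\mathcal E/\eta)\big].
\end{equation}
By \eqref{concave}, the integrand divided by $\psi(\lambda)$ lies between $(\eta/2)\wedge\mathcal E$ and $(\eta/2)\vee\mathcal E$. Put $a_n:=1/\psi(1/n)$, so that $a_n\uparrow\infty$ and $a_{n+1}/a_n\to1$. For $\lambda>0$, let $l^-(\lambda)$ and $l^+(\lambda)$ be the lower and upper limits of $a_n\E[1-e^{-\lambda\tau/n}]$ as $n\to\infty$. By \eqref{first} and \eqref{Phipsi}, both lie in $(0,\infty)$.

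Let $n_i:=\min\{n:a_n\ge i^3\}$, so that $a_{n_i}\sim i^3$. For $\eps>0$,
$$\bbP(\tau_1+\dots+\tau_i>\eps n_i)\le\frac{i\,\E[1-e^{-\tau/n_i}]}{1-e^{-\eps}}=O(i^{-2}),$$
and therefore
\begin{equation}\label{negl}
S_i/n_i\to0\qquad\bbP\text{-a.s.}
\end{equation}
For $n_i\le n<n_{i+1}$ and $y>0$ we have
$$S_{\floor{yi^3}}/n_{i+1}\le S_{\floor{ya_n}}/n\le S_{\floor{y(i+1)^3}}/n_i .$$
By \eqref{negl}, deleting $\tau_0,\dots,\tau_{i-1}$ changes the two outer expressions by $o(1)$ a.s. After the deletion they are sums of $(y+o(1))i^3$ i.i.d.\ terms, and \eqref{transfer} applies to their Laplace transforms along the index $i$. Hence, $\P$-a.s., for all rational $y,\lambda>0$,
\begin{equation}\label{sandwich}
e^{-yl^+(\lambda)}\le\liminf_n\EE_\omega\big[e^{-\lambda S_{\floor{ya_n}}/n}\big]\le\limsup_n\EE_\omega\big[e^{-\lambda S_{\floor{ya_n}}/n}\big]\le e^{-yl^-(\lambda)}.
\end{equation}
Take $\lambda=1$. By \eqref{inverse} and Markov's inequality,
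$$\limsup_n\P_\omega(J_n>ya_n)\le e^{1-yl^-(1)},\qquad\limsup_n\P_\omega(J_n\le ya_n)\le\frac{y\,l^+(1)}{1-e^{-1}} .$$
Letting $y\to\infty$ in the first bound and $y\to0$ in the second, and using \eqref{lln}, we complete the proof of Theorem \ref{thm:order}.

Now suppose that $\psi$ is regularly varying with index $\alpha$. Dominated convergence in \eqref{Phipsi} gives
$$l^-(\lambda)=l^+(\lambda)=l\lambda^\alpha,\qquad l:=\gamma^{-1}\,\Gamma(1+\alpha)\,\E[(\eta/2)^{1-\alpha}].$$
If $\alpha=0$, the limit in \eqref{sandwich} is $e^{-yl}$ for every $\lambda$. So $S_{\floor{ya_n}}/n$ converges in law on $[0,\infty]$ to a variable which is $0$ with probability $e^{-yl}$ and $\infty$ otherwise. Thus $\P_\omega(J_n>ya_n)\to e^{-yl}$.

If $\alpha>0$, independence of the blocks shows that the finite-dimensional distributions of $(S_{\floor{ya_n}}/n)_{y\ge0}$ converge under $\bbP$ to those of $(V_\alpha(ly))_{y\ge0}$. By \eqref{negl} we may delete the first $i_n:=\floor{a_n^{1/3}}$ terms. As $i_n$ grows at least like a power of $n$, \eqref{transfer} shows that the convergence is quenched. By \eqref{inverse}, the finite-dimensional distributions of $(J_{\floor{nt}}/a_n)_{t\ge0}$ converge to those of $Z_\alpha/l$. These processes are monotone and the limit is continuous, so the convergence holds in the locally uniform topology (see \cite{Bin}).

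In both cases Theorem \ref{thm:scaling} follows from \eqref{lln}, because $\kappa/(\gamma l)=d_\alpha$. \qed

\subsection{Proof of Theorems \ref{thm:clt} and \ref{thm:stable}}

Assume $m<\infty$, so that $s=\E[\sigma]/\E[\tau]$. The first $\lceil n^{1/3}\rceil$ blocks have total duration $O(n^{1/3})$ a.s., and are negligible on the scale $\sqrt n$. By \eqref{transfer}, each convergence in law of normalized sums over blocks below is therefore quenched.

By \eqref{second}, $\E[\tau^2]<\infty$ if and only if $\Theta(\lambda)=O(\lambda^2)$. As $\lambda\downarrow0$,
$$\frac{\Theta(\lambda)}{2\lambda^2}\ \uparrow\ \E[1/\eta]\int x^2\,\Pi(dx)=\int_0^\infty\phi(t)^2\,dt\int x^2\,\Pi(dx).$$
By Lemma \ref{lem:C}, condition (i) is thus equivalent to $\E[\tau^2]<\infty$.

\smallskip
\noindent{\it (i) implies (ii).} The variable $\sigma-s\tau$ is centered and has finite variance. It is not a.s.\ zero. Indeed $\sigma=\tau=1$ with positive probability, and $s<1$ because $\kappa=\sum_j\nu(2j+1)<\sum_kk\nu(k)=m$. By \eqref{inverse},
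$$\max_{k\le n}\Big||X_k|-sk-\sum_{i<J_k}(\sigma_i-s\tau_i)\Big|\le2\max_{i\le n}\tau_i=o(\sqrt n)\qquad\text{a.s.}$$
Also $J_{\floor{nt}}/n\to t/\E[\tau]$ locally uniformly, a.s. Donsker's theorem now gives (ii), with variance $\E[(\sigma-s\tau)^2]/\E[\tau]$.

\smallskip
Clearly (ii) implies (iii). For the remaining claims, recall from Lemma \ref{lem:pair} that $\E[\sigma^2]\le\E[R^2]<\infty$ for every $\Pi$. By \eqref{inverse}, the bound $J_n\le n$ and Donsker's theorem for $(\sigma_i)$, the sequence
\begin{equation}\label{level}
\frac1{\sqrt n}\Big(|X_n|-sn-\E[\sigma]\Big(J_n-\frac{n}{\E[\tau]}\Big)\Big)=\frac{|X_n|-\E[\sigma]J_n}{\sqrt n}
\end{equation}
is tight under $\bbP$, and under $\P_\omega$ for $\P$-a.e.\ $\omega$.

\smallskip
\noindent{\it (iii) implies (i).} By \eqref{level}, $(J_n-n/\E[\tau])/\sqrt n$ is tight. By \eqref{inverse}, so is $(S_k-k\E[\tau])/\sqrt k$. Hence, for some small $u>0$, we have $|\E[e^{\mathrm iu\tau/\sqrt k}]|^{2k}\ge1/2$ for all $k$. This says that $k\,\E[1-\cos(u(\tau_1-\tau_2)/\sqrt k)]$ is bounded. Fatou's lemma gives $\E[(\tau_1-\tau_2)^2]<\infty$, so $\E[\tau^2]<\infty$. This proves Theorem \ref{thm:clt}.

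\smallskip
Finally, assume the hypotheses of Theorem \ref{thm:stable}. Then $\Theta(\lambda)/\lambda^2\to\infty$ and $\Theta(\lambda)/\lambda\to0$, so $\sqrt n=o(b_n)$ and $b_n=o(n)$. Let $k_n\sim n/\E[\tau]=n\gamma/m$. By \eqref{second}, for every $\lambda>0$,
$$\log\E\Big[\exp\Big(-\frac{\lambda}{b_n}\sum_{i=1}^{k_n}(\tau_i-\E[\tau])\Big)\Big]=k_n\Big(\frac{1+o(1)}{\gamma}\,\Theta(\lambda/b_n)+O(b_n^{-2})\Big)\longrightarrow\lambda^\alpha .$$
If moment generating functions converge on an open interval to that of a probability law, then the laws converge weakly \cite{MRS}. Hence $(S_{k_n}-k_n\E[\tau])/b_n\Longrightarrow Y_\alpha$, and this convergence is quenched. For rational $y$ take $k_n=\floor{n/\E[\tau]+yb_n}$. By \eqref{inverse}, $\P$-a.s.,
$$\P_\omega\Big(\frac{J_n-n/\E[\tau]}{b_n}>y\Big)=\P_\omega(S_{k_n}\le n)\longrightarrow\bbP\big(Y_\alpha\le-y\,\E[\tau]\big).$$
So $(J_n-n/\E[\tau])/b_n\Longrightarrow-Y_\alpha/\E[\tau]$, and Theorem \ref{thm:stable} follows from the tightness of \eqref{level}. \qed

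\end{document}
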